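\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cD}{\overline{\mathbb{D}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bk}{\boldsymbol{k}}

\begin{document}

\title{Positivity of rational functions and their partial sums}
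\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Positivity of the Taylor coefficients of a rational function forces its denominator to be zero-free in a polydisc. We prove a converse that is valid in any number of variables. Suppose that a real rational function is positive at the origin and has neither zeros nor poles in the unit polydisc, and let $l_j$ and $m_j$ be the degrees of its numerator and denominator in $x_j$. Then its coefficients become positive after taking partial sums $l_j+m_j+2$ times in the $j$-th index, for each $j$. This number depends neither on the function nor on the number of variables, and the constant $2$ is best possible.

For the symmetric rational functions studied by Straub and Zudilin, three summations suffice, and positivity of the resulting series is decided by a polynomial in one variable. We also characterize the half-plane property by complete monotonicity, with exponents that do not grow with the dimension.
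\end{abstract}

\noindent
{\small\emph{Keywords}: positivity; rational function; stable polynomial; Ces\`aro mean; starlike function; complete monotonicity.}

\section{Introduction}

A power series in $\bx=(x_1,\dots,x_d)$ is \emph{positive} if all its coefficients are positive, and \emph{non-negative} if they are all at least zero. Write $e_k$ for the elementary symmetric polynomials. In 1933 Szeg\H{o} \cite{szego} confirmed a conjecture of Friedrichs and Lewy by proving that $1/e_2(1-x,1-y,1-z)$ is positive. Further functions of this kind were treated by Askey and Gasper \cite{ag72,ag77}, Gillis, Reznick and Zeilberger \cite{grz}, Kauers and Zeilberger \cite{kz}, Straub \cite{straub}, Scott and Sokal \cite{ss} and Yu \cite{yu}. Most of the classical examples have the form
\begin{equation}\label{eq:sym}
h(\bx)=\frac{1}{\sum_{k=0}^d c_ke_k(\bx)},\qquad c_0=1,\quad c_k\in\mathbb R.
\end{equation}
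Straub and Zudilin \cite{sz} looked for a criterion that covers this whole family. They asked when positivity can be read off from the diagonal coefficients, and observed that this question resembles the Grace--Walsh--Szeg\H{o} theorem. That theorem was later applied to the asymptotics of the diagonal in \cite{bmps}.

One necessary condition is available in every dimension. Let $\D$ be the open unit disc, and call a polynomial \emph{stable} if it has no zero in $\D^d$. If $P(t,\dots,t)>0$ for $0\leq t<1$ and $P^{-\beta}$ is non-negative for some $\beta>0$, then $P$ is stable by Pringsheim's theorem. Stability is far from sufficient, and the gap widens with $d$. For example, $e_r(1-x_1,\dots,1-x_d)$ is stable, but for $2\leq r\leq d$ and $\beta>0$ the series
\begin{equation}\label{eq:er}
e_r(1-x_1,\dots,1-x_d)^{-\beta}
\end{equation}
can be non-negative only if $\beta\geq(d-r)/2$. This is due to Scott and Sokal \cite{ss} for $r=2$, and to Kozhasov, Micha{\l}ek and Sturmfels \cite[Theorem 6.6]{kms} in general. In the other direction, Wei \cite{wei} recently proved that \eqref{eq:er} is non-negative for $\beta\geq4096d^2$, even if $e_r$ is replaced by any real homogeneous polynomial that is positive on the positive orthant and has the half-plane property. For a general stable polynomial, such as $1+x$, no negative power is non-negative.

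In one variable there is an older remedy, which goes back to Fej\'er \cite{fejer}: pass to iterated partial sums of the coefficients, that is, divide by a power of $1-x$. Many inequalities of this type can be found in Askey's lectures \cite{askey}. Lewy's problem in four variables was also originally posed with an extra smoothing factor \cite{ag72}. This leads to the following question.

\begin{question}\label{q:main}
Does $1/P$ become positive, for every real stable $P$ with $P(\boldsymbol0)=1$, after finitely many summations in each index? If so, how does the number of summations depend on $P$ and on $d$?
\end{question}

The behaviour of \eqref{eq:er} suggests that this number should grow with $d$. It does not, and one may allow a numerator as well.

\begin{theorem}\label{th:main}
Let $P,Q\in\mathbb R[x_1,\dots,x_d]$ be stable, with $P(\boldsymbol0)=Q(\boldsymbol0)=1$. Suppose that $Q$ has degree at most $l_j$ and $P$ has degree at most $m_j$ in $x_j$. If $\beta>0$ and
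\begin{equation}\label{eq:gamma}
\gamma_j\geq l_j+\beta m_j+2\qquad(j=1,\dots,d),
\end{equation}
then
\[
\frac{Q(\bx)}{P(\bx)^{\beta}\,(1-x_1)^{\gamma_1}\cdots(1-x_d)^{\gamma_d}}
\]
is positive. Moreover, its coefficients are non-decreasing in each index.
\end{theorem}

No symmetry, homogeneity or determinantal representation is assumed, and $P$ and $Q$ may vanish in any manner on the boundary of the polydisc. The bound \eqref{eq:gamma} is sharp already within the family \eqref{eq:sym}.

\begin{theorem}\label{th:sharp}
Let $\beta>0$ and $\gamma<\beta+2$. For every sufficiently large $d$ there is a function $h$ of the form \eqref{eq:sym}, with stable denominator, such that $h^\beta\prod_j(1-x_j)^{-\gamma}$ has a negative coefficient. If $\gamma>\beta$, this can be taken to be the diagonal coefficient of $x_1\cdots x_d$.
\end{theorem}

For $d=1$ and $Q=1$, Theorem~\ref{th:main} is in essence a result of Lewis \cite{lewis}; see also \cite{ru92}. Like Lewis, we use the convolution theory of starlike functions, which was developed by Ruscheweyh, Sheil-Small and Suffridge \cite{rss,suffridge,ru77,sheil}. Mergny \cite{mergny} has recently applied that theory to a different problem, concerning the Markov--Krein transform. Removing one variable at a time while preserving zero-freeness is a familiar device for polynomials, studied systematically by Borcea and Br\"and\'en \cite{bb}. For rational functions the degrees increase at every step, and we keep track of bounds on logarithmic derivatives instead.

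Section~\ref{sec:1d} treats one variable, in a form strong enough to be iterated. We carry out the iteration and prove Theorem~\ref{th:main} in Section~\ref{sec:d}. Section~\ref{sec:sym} returns to the functions \eqref{eq:sym} and contains the proof of Theorem~\ref{th:sharp}. Complete monotonicity is the subject of Section~\ref{sec:cm}.

\section{The one-dimensional case}\label{sec:1d}

For $\gamma>0$, an integer $n\geq0$ and a power series $f=\sum f_kx^k$, put
\[
L_n^\gamma(f)=[x^n]\,\frac{f(x)}{(1-x)^\gamma}=\sum_{k=0}^n\frac{(\gamma)_{n-k}}{(n-k)!}\,f_k,
\]
where $(\gamma)_k=\gamma(\gamma+1)\cdots(\gamma+k-1)$. All functions in this section may have complex coefficients.

For $b\geq0$ and $\rho\geq1$, let $\cS_b(\rho)$ be the set of zero-free holomorphic functions $f$ on $\rho\D$ with $f(0)=1$ and
\[
\Re\frac{xf'(x)}{f(x)}\geq-\frac b2\qquad(x\in\rho\D),
\]
and let $\cS_b=\bigcup_{\rho>1}\cS_b(\rho)$. Thus $\cS_0=\{1\}$, and $(1-ux)^{-b}\in\cS_b$ for $u\in\D$. Let $\cH$ be the set of functions $H$ that are holomorphic near $\cD$ and map $\cD$ into an open half-plane whose boundary passes through $0$.

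We will repeatedly use that a polynomial $p$ of degree at most $m$ without zeros in $\D$ satisfies
\begin{equation}\label{eq:laguerre}
\Re\frac{xp'(x)}{p(x)}\leq\frac m2\qquad(x\in\D).
\end{equation}
Indeed, a zero $\zeta$ of $p$ contributes $\Re\bigl(x/(x-\zeta)\bigr)<1/2$.

Our aim is to show that, for $G=f/g$ with $f\in\cS_b$ and $g\in\cS_l$, the quotient $L_n^\gamma(AG)/L_n^\gamma(G)$ is an average of values of $A$. The first case explains the constant $2$ in \eqref{eq:gamma}.

\begin{example}
Take $n=1$ and $\gamma\geq l+b+2$. Carath\'eodory's inequality gives $|G'(0)|\leq l+b$, so that
\[
\frac{L_1^\gamma(AG)}{L_1^\gamma(G)}=A(0)+wA'(0),\qquad w=\frac1{\gamma+G'(0)},\qquad|w|\leq\frac12.
\]
This is the mean of $A$ over the unit circle with respect to the weight $1+2\Re(we^{-i\theta})$. The weight is non-negative exactly when $|w|\leq1/2$.
\end{example}

For general $n$ we start with functions that have a single singularity.

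\begin{lemma}\label{lem:kernel}
Let $a\geq0$ be an integer, $b>0$ and $\gamma\geq a+b$. Then, for all $n\geq0$ and $u,v_1,\dots,v_a\in\D$,
\[
L_n^\gamma\left(\frac{(1-v_1x)\cdots(1-v_ax)}{(1-ux)^b}\right)\neq0.
\]
\end{lemma}

\begin{proof}
Put $\delta=\gamma-a\geq b$ and
\[
F(x)=(1-x)^{-\delta}(1-ux)^{-b}=\sum_{n\geq0}p_n(u)x^n.
\]
Each $p_n$ is a polynomial of degree $n$. We first show that $p_n(u)\neq0$ for $u\in\D$. We have $p_0=1$. For $n\geq1$ let
\[
X_n=[x^{n-1}]\,\frac{F}{1-x},\qquad Y_n=[x^{n-1}]\,\frac{uF}{1-ux}.
\]
Differentiating $F$ gives $np_n=\delta X_n+bY_n$. Also $X_{n+1}=X_n+p_n$ and $Y_{n+1}=u(Y_n+p_n)$, so that
\[
nX_{n+1}=(n+\delta)X_n+bY_n,\qquad nY_{n+1}=u\bigl(\delta X_n+(n+b)Y_n\bigr).
\]
The real M\"obius map
\[
t\mapsto\frac{\delta+(n+b)t}{n+\delta+bt}
\]
has its pole outside $\cD$, fixes $1$, and sends $-1$ to $(\delta-b-n)/(\delta-b+n)\in[-1,1)$. Hence it maps $\D$ into itself. Since $X_1=1$ and $Y_1=u$, induction gives $|Y_n|<|X_n|$ for all $n$. As $\delta\geq b$, it follows that $p_n(u)\neq0$.

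Next we insert the linear factors, by an argument of the kind used by Rodriguez-Villegas \cite{rv}. We claim that, for $0\leq j\leq a$ and all $k\geq0$,
\begin{equation}\label{eq:pi}
[x^k]\,\frac{(1-v_1x)\cdots(1-v_jx)}{(1-x)^\gamma}=\frac{(\gamma-j)_k}{k!}\,\pi_j(k),
\end{equation}
where $\pi_j(s)$ is a polynomial without zeros in $\Re s>-(\gamma-j)/2$. For $j=0$ take $\pi_0=1$. Suppose that the claim holds for some $j<a$, and put $\varepsilon=\gamma-j-1>0$. Multiplying by $1-v_{j+1}x$, we obtain \eqref{eq:pi} for $j+1$ with
\[
\varepsilon\,\pi_{j+1}(s)=(s+\varepsilon)\pi_j(s)-v_{j+1}\,s\,\pi_j(s-1).
\]
Let $\Re s>-\varepsilon/2$. Then $|s+\varepsilon|>|s|$. Every zero $\zeta$ of $\pi_j$ satisfies $\Re(s-\zeta)>1/2$, and so $|s-\zeta|>|s-1-\zeta|$. The first term on the right therefore has strictly larger modulus than the second. This proves the claim.

Write $\pi_a(s)=c\prod_\nu(s+c_\nu)$, where $c\neq0$ and $\Re c_\nu\geq\delta/2>0$. By \eqref{eq:pi}, the quantity in the lemma equals
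\[
\sum_{k=0}^n\frac{(\delta)_{n-k}}{(n-k)!}\,\pi_a(n-k)\,\frac{(b)_k}{k!}\,u^k
=c\prod_\nu\Bigl(n+c_\nu-u\frac{d}{du}\Bigr)\,p_n(u).
\]
By \eqref{eq:laguerre}, each operator in this product preserves the set of polynomials of degree at most $n$ without zeros in $\D$.
\end{proof}

To pass to general functions we use the following known theorem; see \cite[Chapter 2, in particular Theorem 2.4]{ru82}. Here $*$ denotes the Hadamard product, $\sum f_kx^k*\sum g_kx^k=\sum f_kg_kx^k$.

\begin{theorem}[Ruscheweyh]\label{th:ru}
Let $b>0$, and let $\varphi$ be holomorphic on $\D$ with $\varphi*(1-x)^{-b}\in\cS_b(1)$. If $f\in\cS_b(1)$, then $\varphi*f\in\cS_b(1)$. Moreover, for every holomorphic function $H$ on $\D$, the values of $(\varphi*(fH))/(\varphi*f)$ on $\D$ lie in the closed convex hull of $H(\D)$.
\end{theorem}

In the usual terminology, the hypotheses say that $xf$ is starlike and $x\varphi$ is prestarlike, both of order $1-b/2$. The order is allowed to be negative.

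\begin{lemma}\label{lem:dual}
Let $b\geq0$, and let $L$ be a linear functional on power series that involves only finitely many coefficients. Suppose that
\begin{equation}\label{eq:test}
L\left(\frac{1-vx}{(1-ux)^{b+1}}\right)\neq0\qquad\text{for all }u,v\in\D.
\end{equation}
Then $L(fH)\neq0$ for all $f\in\cS_b$ and $H\in\cH$.
\end{lemma}

\begin{proof}
Put $\sigma(u)=L\bigl((1-ux)^{-b}\bigr)$ and $\tau(u)=L\bigl(x(1-ux)^{-b-1}\bigr)$. The hypothesis says that $\sigma(u)+(u-v)\tau(u)\neq0$. Taking $v=u$ shows that $\sigma$ has no zero in $\D$, and we may normalize $L(1)=\sigma(0)=1$. Letting $v$ range over $\D$ shows that $|\tau|\leq|\sigma+u\tau|$. Hence $w=u\tau/\sigma$ satisfies $|w|\leq|1+w|$, that is, $\Re w\geq-1/2$. Let $\varphi(x)=\sum_kL(x^k)x^k$.

If $b=0$, then $\varphi=1+w$ has real part at least $1/2$ on $\D$. By Herglotz's theorem, $L$ is integration against a probability measure on the unit circle. Thus $L(H)\neq0$, and $f=1$ in this case.

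If $b>0$, then $u\sigma'/\sigma=bw$, and so $\varphi*(1-x)^{-b}=\sigma$ belongs to $\cS_b(1)$. Choose $\rho>1$ so close to $1$ that $f\in\cS_b(\rho)$ and the closed convex hull of $H(\rho\D)$ omits $0$. Apply Theorem~\ref{th:ru} to $f(\rho x)$ and $H(\rho x)$, and evaluate at $x=1/\rho$. This gives $L(f)\neq0$ and $L(fH)/L(f)\neq0$.
\end{proof}

We can now prove the main result of this section. The replacement of linear factors in its proof follows Sheil-Small's treatment of Kaplan classes \cite{sheil}.

\begin{proposition}\label{prop:1d}
Let $l\geq0$ be an integer, $b\geq0$ and $\gamma\geq l+b+2$. Let $G=f/g$ with $f\in\cS_b$ and $g\in\cS_l$. Then $L_n^\gamma(G)\neq0$ for all $n$. If $A$ is holomorphic near $\cD$, then $L_n^\gamma(AG)/L_n^\gamma(G)$ lies in the convex hull of $A(\cD)$.
\end{proposition}

\begin{proof}
Let $g_1=g^{1/l}\in\cS_1$ if $l\geq1$, and $g_1=1$ if $l=0$. We first check that
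\begin{equation}\label{eq:Hu}
H_u(x)=\frac1{(1-ux)\,g_1(x)}\quad\text{belongs to }\cH\text{ for every }u\in\D.
\end{equation}
By Herglotz's theorem there is a probability measure $\mu$ on a circle $|v|=1/\rho<1$ such that
\[
\log H_u(x)=\int\log\frac{1-vx}{1-ux}\,d\mu(v).
\]
Each map $x\mapsto(1-vx)/(1-ux)$ sends $\cD$ to a compact disc or a point, and omits $0$. Its arguments at any two points of $\cD$ therefore differ by less than $\pi$. The same is then true of $H_u$, and \eqref{eq:Hu} follows by compactness.

We show by induction on $j=0,\dots,l$ that
\begin{equation}\label{eq:ind}
L_n^\gamma\left(\frac{(1-v_1x)\cdots(1-v_{l+1-j}\,x)}{g_1(x)^j\,(1-ux)^{b+1}}\right)\neq0
\qquad(u,v_1,\dots,v_{l+1-j}\in\D).
\end{equation}
For $j=0$ this is Lemma~\ref{lem:kernel}, with $l+1$ and $b+1$ in place of $a$ and $b$. If \eqref{eq:ind} holds for some $j<l$, then the functional
\[
F\mapsto L_n^\gamma\bigl(F\,g_1^{-j}\,(1-v_1x)\cdots(1-v_{l-j}\,x)\bigr)
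\]
satisfies \eqref{eq:test}. By Lemma~\ref{lem:dual} and \eqref{eq:Hu}, it does not vanish at $F=(1-ux)^{-b}H_u$. This is \eqref{eq:ind} for $j+1$.

For $j=l$, statement \eqref{eq:ind} says that $F\mapsto L_n^\gamma(F/g)$ satisfies \eqref{eq:test}. Hence $L_n^\gamma(HG)\neq0$ for all $H\in\cH$, and in particular for $H=1$. Now put $c=L_n^\gamma(AG)/L_n^\gamma(G)$. Since $L_n^\gamma((A-c)G)=0$, the function $A-c$ is not in $\cH$. So no line strictly separates $c$ from the compact set $A(\cD)$.
\end{proof}

\section{The $d$-dimensional case}\label{sec:d}

We want to apply Proposition~\ref{prop:1d} in each variable in turn. An induction on degrees cannot work.

\begin{example}
Let $P=P_0-x_dP_1$ have degree at most $1$ in each variable, where $P_0$ and $P_1$ do not involve $x_d$. Applying $L_n^\gamma$ to $1/P$ in the variable $x_d$ gives
\[
\sum_{k=0}^n\frac{(\gamma)_{n-k}}{(n-k)!}\,\frac{P_1^k}{P_0^{k+1}}.
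\]
In general, the denominator now has degree $n+1$ in each remaining variable.
\end{example}

What survives is the consequence \eqref{eq:laguerre} of the degree bounds. Fix integers $l_j\geq0$, real numbers $b_j\geq0$ and a disc $U=\rho\D$ with $\rho>1$. We call a holomorphic function $G$ on $U^d$ \emph{admissible} if it has no zeros and, for $j=1,\dots,d$,
\begin{equation}\label{eq:adm}
x_j\frac{\partial G}{\partial x_j}=(A_j-B_j)\,G,\qquad\Re A_j\geq-\frac{b_j}2,\qquad\Re B_j\geq-\frac{l_j}2,
\end{equation}
where $A_j$ and $B_j$ are holomorphic on $U^d$ and vanish for $x_j=0$. For $d=0$ this means that $G$ is a non-zero number. It matters that we do not require the $A_j$, or the $B_j$, to be the logarithmic derivatives of one common function.

\begin{lemma}\label{lem:step}
Let $G$ be admissible on $U^d$, and let $L=L_n^\gamma$ act on the variable $x_d$, where $\gamma\geq l_d+b_d+2$. Then $L(G)$ is admissible on $U^{d-1}$, with the same $l_j$ and $b_j$. If $A$ is holomorphic on $U^d$, then
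\[
\widetilde A=\frac{L(AG)}{L(G)}
\]
is holomorphic on $U^{d-1}$, and $\widetilde A(\bx')$ lies in the convex hull of $A(\{\bx'\}\times\cD)$ for every $\bx'\in U^{d-1}$.
\end{lemma}

\begin{proof}
Fix $\bx'\in U^{d-1}$. By \eqref{eq:adm} for $j=d$ we have $G(\bx',x)=G(\bx',0)f(x)/g(x)$, where
\[
f(x)=\exp\int_0^xA_d(\bx',t)\,\frac{dt}t\in\cS_{b_d},\qquad
g(x)=\exp\int_0^xB_d(\bx',t)\,\frac{dt}t\in\cS_{l_d}.
\]
Proposition~\ref{prop:1d} shows that $L(G)(\bx')\neq0$ and that $\widetilde A(\bx')$ lies in the stated convex hull.

The functional $L$ is a finite linear combination of derivatives at $x_d=0$. Hence $L(G)$ and $\widetilde A$ are holomorphic, and $L$ commutes with $x_j\,\partial/\partial x_j$ for $j<d$. Applying $L$ to \eqref{eq:adm} gives
\[
x_j\frac{\partial L(G)}{\partial x_j}=(\widetilde A_j-\widetilde B_j)\,L(G)\qquad(j<d).
\]
The functions $\widetilde A_j$ and $\widetilde B_j$ vanish for $x_j=0$. They satisfy the inequalities in \eqref{eq:adm} because half-planes are convex.
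\end{proof}

This yields a complex version of Theorem~\ref{th:main}. Throughout, $P^{-\beta}$ is the branch on $\D^d$ that equals $1$ at the origin.

\begin{theorem}\label{th:complex}
Let $P$, $Q$, $\beta$ and $\gamma_j$ be as in Theorem~\textup{\ref{th:main}}, except that $P$ and $Q$ may have complex coefficients. Put $h=QP^{-\beta}$, and define polynomials $C_{\bn}$ by
\[
\frac{h(z_1x_1,\dots,z_dx_d)}{(1-x_1)^{\gamma_1}\cdots(1-x_d)^{\gamma_d}}=\sum_{\bn}C_{\bn}(\bz)\,\bx^{\bn}.
\]
If $\boldsymbol0\leq\bk\leq\bn$ componentwise, then $|C_{\bn}(\bz)|\geq|C_{\bk}(\bz)|\geq1$ for all $\bz\in\cD^d$.
\end{theorem}

\begin{proof}
By continuity we may assume that $\bz\in\D^d$. Choose $\rho>1$ with $\rho\bz\in\D^d$. On $\D^d$ we have $x_j\,\partial h/\partial x_j=(A_j-B_j)h$ with
\[
A_j=-\frac{\beta x_j}{P}\frac{\partial P}{\partial x_j},\qquad B_j=-\frac{x_j}{Q}\frac{\partial Q}{\partial x_j}.
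\]
By \eqref{eq:laguerre}, $\Re A_j\geq-\beta m_j/2$ and $\Re B_j\geq-l_j/2$. Therefore $G(\bx)=h(z_1x_1,\dots,z_dx_d)$ is admissible on $U^d$, with $b_j=\beta m_j$.

Let $\Lambda$ be the result of applying $L_{n_j}^{\gamma_j}$ in the variable $x_j$ for $j=d,d-1,\dots,1$. Using Lemma~\ref{lem:step} $d$ times, we find that
\[
|\Lambda(AG)|\leq|\Lambda(G)|\,\max_{\cD^d}|A|
\]
for every holomorphic $A$ on $U^d$. Now $\Lambda(G)=C_{\bn}(\bz)$, and $\Lambda(AG)=C_{\bk}(\bz)$ for $A=\bx^{\bn-\bk}$. This gives the first inequality. The second is a special case of the first, since $C_{\boldsymbol0}=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{th:main}}]
The coefficient of $\bx^{\bn}$ in question is $C_{\bn}(1,\dots,1)$. The real polynomial $C_{\bn}(t,\dots,t)$ is positive at $t=0$, and has no zero in $[0,1]$ by Theorem~\ref{th:complex}. So it is positive at $t=1$. Monotonicity follows from the same theorem.
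\end{proof}

\begin{remark}
Up to a constant factor, $C_{\bn}$ is the rectangular Ces\`aro mean of the Taylor series of $h$, of order $\gamma_j-1$ in the $j$-th index. Theorem~\ref{th:complex} thus says that every one of these polynomial approximations to $h$ is stable.
\end{remark}

For reciprocals of polynomials, the sufficient condition is also necessary.

\begin{corollary}\label{cor:iff}
Let $P$ be a real polynomial of degree at most $m_j$ in $x_j$, with $P(\boldsymbol0)=1$ and $P(t,\dots,t)\neq0$ for $0\leq t<1$. For every $\beta>0$ the following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] $P$ is stable.
\item[\textup{(b)}] $P^{-\beta}\prod_j(1-x_j)^{-\beta m_j-2}$ is positive.
\item[\textup{(c)}] $P^{-\beta}\prod_j(1-x_j)^{-\gamma_j}$ is non-negative for some real $\gamma_1,\dots,\gamma_d$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}, it only remains to deduce (a) from (c). Let $F$ be the series in (c). The series $F(t,\dots,t)$ is non-negative and continues analytically along $[0,1)$. By Pringsheim's theorem it converges for $0\leq t<1$. Hence $F$ converges absolutely in $\D^d$, and $P^{-\beta}$ extends holomorphically to $\D^d$.

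Let $\bz\in\D^d$ and $p(t)=P(t\bz)$. Then $f=p^{-\beta}$ is holomorphic near $\cD$ and $f'/f=-\beta p'/p$. At a zero of $p$ in $\cD$, the function $f'/f$ would have a negative residue, which is impossible. Thus $P(\bz)=p(1)\neq0$.
\end{proof}

In this setting, if any number of summations makes $1/P$ positive, then $m_j+2$ summations in the $j$-th index already do. By (a), this property of infinitely many coefficients is a semialgebraic condition on $P$, and can be decided by cylindrical algebraic decomposition.

\section{Symmetric rational functions}\label{sec:sym}

Let $h=1/P$ be as in \eqref{eq:sym}, and put
\[
p(t)=P(t,\dots,t)=\sum_{k=0}^d\binom dkc_kt^k.
\]
We need the Grace--Walsh--Szeg\H{o} theorem in the following form \cite{rs}. If $C$ is an open disc or half-plane, and a symmetric polynomial of degree at most $1$ in each variable vanishes somewhere in $C^d$, then it vanishes at a point $(t,\dots,t)$ with $t\in C$. Together with Theorem~\ref{th:main}, this gives a reduction to one variable in every dimension.

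\begin{corollary}\label{cor:sym}
Suppose that $p$ has no zero in $[0,R)$, where $R>0$, and put
\[
F(\bx)=\frac{h(\bx)}{(1-x_1/R)^3\cdots(1-x_d/R)^3}.
\]
Then $F$ is positive if and only if the one-variable series $F(t,\dots,t)$ is positive. This happens if and only if $p$ has no zero in $|t|<R$.
\end{corollary}

\begin{proof}
If $F$ is positive, then so is $F(t,\dots,t)$. If $F(t,\dots,t)$ is positive, then it converges for $|t|<R$ by Pringsheim's theorem, so $p$ has no zero there. If $p$ has no zero in $|t|<R$, then $P(R\bx)$ is stable by the Grace--Walsh--Szeg\H{o} theorem, and $F(R\bx)$ is positive by Theorem~\ref{th:main}.
\end{proof}

The reduction is to the diagonal line $x_1=\dots=x_d$. This differs from the question in \cite{sz}, which concerns the sequence of diagonal coefficients.

\begin{example}[Gillis--Reznick--Zeilberger family]
Let $d\geq4$ and $h=1/(1-e_1+c\,e_d)$. The coefficient of $x_1\cdots x_d$ is $d!-c$, so $h$ is not non-negative for $c>d!$. On the other hand, the asymptotics of the diagonal point to the larger threshold $(d-1)^{d-1}$; see \cite{sz,bmps}.

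Let $0<c\leq(d-1)^{d-1}$. Then $p(t)=1-dt+ct^d$ satisfies $p(1/(d-1))\leq0$, so it has a least positive zero $R$. No zero has smaller modulus. Indeed, if $c<(d-1)^{d-1}$, then Rouch\'e's theorem shows that $p$ has exactly one zero in $|t|<1/(d-1)$, and the case of equality follows by continuity. Hence $h/\prod_j(1-x_j/R)^3$ is positive throughout the range $0<c\leq(d-1)^{d-1}$.
\end{example}

We now show that the exponent $3$, and more generally $\beta+2$, cannot be lowered.

\begin{proof}[Proof of Theorem~\textup{\ref{th:sharp}}]
Increasing $\gamma$ preserves non-negativity. We may therefore assume that $a=\gamma-\beta$ satisfies $0<a<2$. Fix $r$ with $1/2<r<1/a$, and put $\theta=\tau/d$, where $\tau>0$ will be chosen independently of $d$. Define
\[
\Phi(\bz)=1-\frac{2\cos\theta}{rd}\,e_1(\bz)+\frac{2}{(rd)^2}\,e_2(\bz)
\]
and
\[
P(\bx)=\Phi\Bigl(\frac{x_1}{1+x_1},\dots,\frac{x_d}{1+x_d}\Bigr)\prod_{j=1}^d(1+x_j).
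\]
Then $h=1/P$ has the form \eqref{eq:sym}. As $d\to\infty$, both zeros of
\[
\Phi(z,\dots,z)=1-\frac{2z\cos\theta}{r}+\Bigl(1-\frac1d\Bigr)\frac{z^2}{r^2}
\]
tend to $r>1/2$. The map $x\mapsto x/(1+x)$ sends $\D$ onto the half-plane $\Re z<1/2$. By the Grace--Walsh--Szeg\H{o} theorem, $P$ is stable for all large $d$.

To find the coefficient of $x_1\cdots x_d$ we compute modulo $x_1^2,\dots,x_d^2$. There $x_j/(1+x_j)\equiv x_j$ and $e_1^k\equiv k!\,e_k$. With $s=e_1(\bx)/(rd)$, this gives
\[
h^\beta\prod_j(1-x_j)^{-\gamma}\equiv(1-2s\cos\theta+s^2)^{-\beta}\prod_j(1+ax_j).
\]
The first factor on the right is the generating function $\sum_kC_k^{(\beta)}(\cos\theta)s^k$ of the Gegenbauer polynomials. The coefficient of $x_1\cdots x_d$ is therefore
\begin{equation}\label{eq:coef}
\sum_{k=0}^d\binom dk\frac{k!\,a^{d-k}}{(rd)^k}\,C_k^{(\beta)}(\cos\theta)
=\frac{d!}{(rd)^d}\sum_{k=0}^dw_k\,\frac{C_k^{(\beta)}(\cos\theta)}{C_k^{(\beta)}(1)},
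\end{equation}
where
\[
w_k=\frac{(ard)^{d-k}}{(d-k)!}\,C_k^{(\beta)}(1)>0.
\]
The first factor of $w_k$ is proportional to the probability that a Poisson variable of mean $ard$ equals $d-k$. The second factor equals $(2\beta)_k/k!$, and lies between two positive constant multiples of $(k+1)^{2\beta-1}$. Put $\kappa=1-ar\in(0,1)$. The exponential tail bounds for the Poisson distribution show that, for every $\varepsilon>0$, the indices with $|k/d-\kappa|>\varepsilon$ carry a fraction of $\sum_kw_k$ that tends to $0$ as $d\to\infty$.

Let $\nu$ be the probability measure on $[-1,1]$ with density proportional to $(1-t^2)^{\beta-1}$. Laplace's integral for the Gegenbauer polynomials gives, uniformly for $0\leq k\leq d$,
\[
\frac{C_k^{(\beta)}(\cos\theta)}{C_k^{(\beta)}(1)}=\int(\cos\theta+it\sin\theta)^k\,d\nu(t)=\int e^{i\tau tk/d}\,d\nu(t)+O(1/d).
\]
Hence the sum on the right of \eqref{eq:coef}, divided by $\sum_kw_k$, tends to
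\[
\int e^{i\kappa\tau t}\,d\nu(t)=\Gamma\bigl(\beta+\tfrac12\bigr)\Bigl(\frac2{\kappa\tau}\Bigr)^{\beta-1/2}J_{\beta-1/2}(\kappa\tau).
\]
The Bessel function $J_{\beta-1/2}$ changes sign on the positive axis, so we can choose $\tau$ to make this limit negative. Then \eqref{eq:coef} is negative for all large $d$.
\end{proof}

\begin{remark}
Let $l\geq0$ and $m\geq1$ be integers. Apply Theorem~\ref{th:sharp} with $\beta m$ in place of $\beta$, and take $P=h^{-m}$ and $Q=\prod_j(1-x_j)^l$. This shows that, when all $l_j=l$ and all $m_j=m$, the common exponent $l+\beta m+2$ in Theorem~\ref{th:main} is the smallest one that works for every $d$.
\end{remark}

\section{Complete monotonicity}\label{sec:cm}

A smooth function $F$ on $(0,\infty)^d$ is \emph{completely monotone} if $(-1)^{|\bn|}\partial^{\bn}F\geq0$ for all $\bn$. Equivalently, the Taylor series of $F(c_1(1-x_1),\dots,c_d(1-x_d))$ is non-negative for all $c_1,\dots,c_d>0$. A polynomial has the \emph{half-plane property} if it does not vanish when all variables have positive real part.

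Scott and Sokal \cite[Corollary 2.3]{ss} proved that a polynomial with a completely monotone negative power has the half-plane property. Wei \cite{wei} proved the converse for homogeneous polynomials, with an exponent that necessarily grows with $d$. The next result is a converse that holds for every exponent and does not need homogeneity.

\begin{theorem}\label{th:cm}
Let $P$ be a real polynomial that is positive on $(0,\infty)^d$ and has degree at most $m_j$ in $x_j$. Let $\beta>0$. Then $P$ has the half-plane property if and only if
\[
P(\bx)^{-\beta}\prod_{j=1}^dx_j^{-\beta m_j-2}
\]
is completely monotone.
\end{theorem}

\begin{proof}
For $\boldsymbol c\in(0,\infty)^d$, put $P_{\boldsymbol c}(\bx)=P(c_1(1-x_1),\dots,c_d(1-x_d))/P(\boldsymbol c)$. The discs $|w-c|<c$ with $c>0$ exhaust the right half-plane. So $P$ has the half-plane property if and only if every $P_{\boldsymbol c}$ is stable. The displayed function is completely monotone if and only if $P_{\boldsymbol c}^{-\beta}\prod_j(1-x_j)^{-\beta m_j-2}$ is non-negative for every $\boldsymbol c$. Since $P_{\boldsymbol c}(t,\dots,t)>0$ for $0\leq t<1$, the two conditions are equivalent by Corollary~\ref{cor:iff}.
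\end{proof}

\begin{example}
The basis generating polynomial $B$ of a matroid on $d$ elements has the half-plane property if and only if the rational function $1/\bigl((x_1\cdots x_d)^3B(\bx)\bigr)$ is completely monotone. For $B=e_r$, Theorem~\ref{th:main} shows that
\[
\frac{1}{(1-x_1)^3\cdots(1-x_d)^3\,e_r(1-x_1,\dots,1-x_d)}
\]
is positive for all $0\leq r\leq d$. Without the cubes, this function has negative coefficients whenever $2\leq r\leq d-3$.
\end{example}

Our method does not remove the smoothing factors. They supply the functionals $L_n^\gamma$ on which the induction rests. In particular, we do not decide which of the functions \eqref{eq:sym} are themselves positive. Nor do we prove the conjecture of Scott and Sokal \cite[Conjecture 1.11]{ss} that \eqref{eq:er} is non-negative for all $\beta\geq(d-r)/2$.

\end{document}
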